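# Crack Localization under Thermal Noise: Scaling of the Threshold Stress and of the Creep Lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a two-dimensional local load sharing fiber bundle at temperature $T$ show a change from percolation-like damage to localized cracks at a threshold stress $f_c$. We determine this threshold analytically for large, weakly disordered bundles at low temperature. For $N$ fibers it is governed by the variable $z=(f^2/2T)\Lambda$, where $f$ is the applied stress and $\Lambda=\min(\ln N,1/T)$. We prove that the damage is close to independent site percolation for small $z$, and localized once $z$ exceeds a power of $\ln\Lambda$. Up to such powers, $f_c$ therefore falls with size as $\sqrt{T/\ln N}$ and then saturates at a nonzero value of order $T$. In the localized regime we also find the leading correction to the Arrhenius lifetime, with its exact constant. Disorder alters this constant only when its strength exceeds $T$.

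## 1. Introduction

A material held below its breaking stress can still fail through thermal activation. Thermal noise scatters damage over the sample, whereas stress enhancement concentrates it at existing cracks. Their competition decides both the fracture pattern and the creep lifetime.

Fiber bundles are a standard setting for this question. Under equal load sharing, thermally activated failure is well understood [1,2], but there is no geometry. Under local load sharing (LLS), Curtin and Scher [3] and Newman and Phoenix [4] analyzed diffuse and crack-dominated failure for power-law breakdown rates. For thermal activation, Yoshioka, Kun and Ito reported a power-law size effect in the lifetime [5] and a line separating two damage patterns in the load–temperature plane [6]. In athermal models, nucleation has been found to take over at large sizes for any finite disorder [7,8].

Our starting point is the work of Sinha, Roy and Hansen [9]. They simulated $256^2$ fibers, measured exponents close to those of percolation at low stress, and located a threshold $f_c$ that rises with $T$. The form of $f_c(T)$, its fate as $N\to\infty$, and the joint effect of disorder and temperature remained open.

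Here we address these questions with proofs, for the same model. We borrow the critical-droplet strategy of Aizenman and Lebowitz [10] and the balance between nucleation and growth of Dehghanpour and Schonmann [11]. Those models are monotone and the present one is not: a crack that roughens, or meets another crack, can lower the load on its perimeter and slow down. We therefore need perimeter bounds that hold at all times. For Eden-type growth, Damron, Hanson and Lam [12] obtained near-optimal bounds at most times, and at all times under a curvature hypothesis. Lemma 2 gives the all-time bound we need without that hypothesis.

Section 2 defines the model. Section 3 states and proves the results, and Section 4 discusses their scope.

## 2. Model description

The $N=L^2$ fibers occupy a periodic square lattice. Distances are graph distances, so balls are diamonds. The thresholds are $\epsilon_i=U_i^D$, with $U_i$ independent and uniform on $[0,1]$.

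A *crack* is a connected component of broken fibers. For a connected set $S$, let $\partial S$ be the set of its outside neighbors, and put $h(S)=|\partial S|$ and $x(S)=|S|/h(S)$. An intact fiber carries the load $f_i=f(1+x_i)$, where $x_i$ is the sum of $x(J)$ over the adjacent cracks $J$. In each time step the intact fibers fail independently, with probabilities $\min\{1,e^{-(\epsilon_i^2-f_i^2)/2T}\}$ [9]. We write these as $P_i=\min\{1,a_iP(x_i)\}$, where

$$
P(x)=\min\{1,e^{-1/2T+g(1+x)^2}\},\qquad g=\frac{f^2}{2T},\qquad 1\le a_i=e^{(1-\epsilon_i^2)/2T}\le U_i^{-D/T}. \tag{1}
$$

We set $P_0=P(0)$. We assume $0<f\le1/2$ and $0\le D\le\kappa T$, where $\kappa\ge1$ is any fixed number. The simulations in [9] have $D/T\le1/3$.

The following construction is equivalent. Give each fiber an independent exponential *budget* $E_i$ of mean one. In each step the fiber receives a *dose* $-\ln(1-P_i)$, and it breaks when its total dose reaches $E_i$. Let $B_t$ be the broken set at time $t$, and $t_i$ the first time at which $i\in B_t$.

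Let $A_t\subset B_t$ be the set that would be broken if all loads stayed equal to $f$. It is an independent site percolation configuration, whose density we call $p(t)$. The site percolation threshold is $p_c$.

We use three further notions.

* **Ancestry.** The *parent* of a broken fiber is its earliest broken neighbor, provided that neighbor broke strictly before it. Following parents always ends at a fiber of $A_t$.
* **Clock.** Follow a crack $J$ as it grows and merges. Its *clock* advances by $P(x(J))$ in each step. A perimeter fiber $i$ breaks before the clock has advanced by $E_i+1$.
* **Slow fibers.** A fiber is *slow* if $a_i\le M$ and $E_i\ge1/M$. Fix $M=M(\kappa)$ so that this fails with probability at most $2^{-8}$. The probability that some self-avoiding path of $n$ fibers from a given site has fewer than $n/2$ slow fibers is then at most $4^n2^n2^{-4n}=2^{-n}$.

We also need two facts about finite connected sets $S\subset\mathbb Z^2$:

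$$
h(S)\ge\sqrt{8|S|},\qquad \#\{y\notin S:\operatorname{dist}(y,S)\le k\}\le4k\,(h(S)+k). \tag{2}
$$

The first follows from the minimal site perimeter $\lceil\sqrt{8|S|-4}\rceil+2$ [13]. It holds on the torus when $|S|\le L-3$.

For the second, let $S$ have $n$ maximal horizontal runs, and join vertically adjacent runs by a spanning tree. In $S\cup\partial S$, each run contributes an interval to three rows, and each tree edge merges two intervals in two rows. So $S\cup\partial S$ has at most $3n-2(n-1)=n+2$ horizontal runs, and likewise for vertical runs. The number of boundary edges thus grows by at most $8$ per added layer. This number lies between $h$ and $4h$, and summing over layers gives the bound.

## 3. Results

Define

$$
\Lambda=\min(\ln N,1/T),\qquad \lambda=\ln\Lambda,\qquad z=g\Lambda,\qquad \chi=\max(1,D/T).
$$

All limits refer to $\Lambda\to\infty$, with no relation imposed between $L$ and $T$. In particular, $L$ may be sent to infinity first. "With high probability" (w.h.p.) means with probability tending to one. The positive constants $c,C$ depend only on $\kappa$ and on explicitly fixed parameters.

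In [9], localization is detected by a drop in the peak value of the largest perimeter. We use the closely related peak perimeter density

$$
H=\max_t\ \frac1N\sum_{\text{cracks }J}h(J).
$$

**Theorem 1 (random failure).** *Fix $p\in(0,1)$. There are $c_p,C_p>0$ with the following property. If $z\le c_p$ and $p(t)\le p$, there is an independent site percolation configuration $A'_t$ of density at most $p(t)+C_pz$ such that:*

*(a) If $\ln N\le1/T$, then $A_t\subset B_t\subset A'_t$ w.h.p.*

*(b) If $p<p_c$, then for any $N$ we have $\Pr(i\in B_t\setminus A'_t)\le e^{-\Lambda}$, and w.h.p. the largest crack has size $o(N)$.*

*Moreover, there is $c>0$ such that $H\ge1/4$ w.h.p. whenever $z\le c$.*

**Theorem 2 (localized failure).** *There is a constant $C_*$ such that $H\to0$ in probability whenever $z\ge\lambda^{C_*}$. In that case all but $o(N)$ fibers break while $p(t)$ is still $o(1)$.*

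**Theorem 3 (lifetime).** *Let $z\ge\lambda^{C_*}$ and $z=o(\Lambda^2)$. For fixed $d\in(0,1)$, the time $t(d)$ at which the fraction of broken fibers reaches $d$ satisfies, in probability,*

$$
\ln t(d)=\frac{1-f^2}{2T}-\Big(\frac12+o(1)\Big)\sqrt{\chi z}. \tag{3}
$$

*If $\ln N\le\Lambda^2/2$, the same holds for the time of complete failure.*

### 3.1. Non-localized growth at low stress

*Proof of Theorem 1.* Fix $q\in(p,1)$, with $q<p_c$ if $p<p_c$. Put $x_0^2=2\Lambda/\ln(1/q)$. Let $A'_t$ be the set that would be broken under the constant load $f(1+4x_0)$.

This load multiplies each one-step failure probability $\alpha$ by at most $1+\eta$, where $\eta\le C_pz$. It therefore raises the probability of failure by time $t$ by at most $\eta\,t\alpha(1-\alpha)^{t-1}\le\eta$. For small $c_p$, the density of $A'_t$ is at most $q$.

Call a connected set $S$ *hot* if $x(S)>x_0$. By (2), a hot set has at least $8x_0^2$ sites. With $\rho=\sqrt q$,

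$$
\sum_{S\ni i}\rho^{|S|}(1-\rho)^{h(S)}\le1,
$$

because the terms are the probabilities of the possible clusters of $i$ at density $\rho$. For hot $S$ and large $x_0$ we have $(1-\rho)^{h(S)}\ge\rho^{|S|/2}$. Hence

$$
\Pr(i\text{ lies in a hot subset of }A'_t)\le\sum_{\text{hot }S\ni i}\rho^{2|S|}\le\rho^{4x_0^2}=e^{-4\Lambda}. \tag{4}
$$

A fiber of $B_t\setminus A'_t$ must have touched a hot crack before breaking. For the earliest such fiber, that crack is a subset of $A'_t$. If $\ln N\le1/T$, this has probability at most $Ne^{-4\Lambda}=e^{-3\Lambda}$. This proves (a), and the probability bound in (b) for these sizes.

Now let $\ln N>1/T$. Since $1-(1-P_0)^t\le p$, we have $t\le Ce^{\Lambda/2}$. Take $i\in B_t\setminus A'_t$ and a hot crack that it touched. Either this crack lies in $A'_t$, or $i$ is joined, through at most one cluster of $A'_t$, to a fiber of $B_t\setminus A'_t$ that broke strictly earlier. Repeating this at most $t$ times leads to a hot subset of $A'_t$.

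Since $t(\Lambda^2+2)<e^\Lambda$, some site within distance $e^\Lambda$ of $i$ lies in a hot subset of $A'_t$ or in a cluster of $A'_t$ larger than $\Lambda^2$. Subcritical cluster sizes have exponential tails [14], so

$$
\Pr(i\in B_t\setminus A'_t)\le3e^{2\Lambda}\big(e^{-4\Lambda}+e^{-c\Lambda^2}\big)\le e^{-\Lambda}.
$$

For any $N$, a given fiber therefore lies in a crack larger than $\Lambda^2$ with probability at most $C\Lambda^4e^{-\Lambda}+e^{-c\Lambda^2}$. This completes (b).

Finally, take $p=1/4$, $C_pz\le1/4$, and the last $t$ with $p(t)\le1/4$. Then $p(t)\to1/4$, because $p(t+1)-p(t)\le p(1)\to0$. The fibers outside $A'_t$ with a neighbor in $A_t$ have density at least $\frac12[1-(3/4)^4]-o(1)>1/3$. By (b), all but $o(N)$ of them are intact, so $H\ge1/4$ w.h.p. ∎

Above $p_c$, the set $A_t\subset B_t$ already has a macroscopic cluster [14]. As $z\to0$, a macroscopic crack thus first appears at $p(t)=p_c+o(1)$.

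### 3.2. The cost of nucleating a crack

From now on we parametrize time by a number $u$:

$$
t=\lceil e^{-u}/P_0\rceil,\qquad \xi=\sqrt{u/g},\qquad \lambda^2\le u\le\min(z,\Lambda/10). \tag{5}
$$

Then $\xi^2\le\Lambda$ and $e^{\Lambda/4}\le t\le e^{1/2T}$. Since $\langle a^{1/2\kappa}\rangle\le2$, we also have $p(2t)\le Ce^{-u/2\kappa}$, which is smaller than any power of $1/\Lambda$.

The *sharp regime* is the case $\xi\to\infty$, $u=o(\Lambda)$ and $u/\lambda^{C_1}\to\infty$, where $C_1\ge2$ is the constant of Lemma 3. The critical crack size will be $s^*=8\xi^2$.

**Lemma 1.** *In the sharp regime, for fixed $\delta\in(0,1)$,*

$$
\Pr(i\in B_t)\le o(1)+\exp\Big[(1+o(1))\Lambda-(1-\delta-o(1))\frac{4u^2}{\chi g}\Big].
$$

*Proof.* Call a connected set $S\subset B_t$ a *nucleus* if $s^*\le|S|\le6s^*$ and the following holds: every crack adjacent to a fiber of $S$ just before that fiber broke is contained in $S$ and is smaller than $s^*$.

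Suppose that $y$ lies in a crack of size at least $s^*$ at time $t'$, and that no such crack came within distance $2s^*$ of $y$ at time $t'-1$. Start with the crack of $y$ at time $t'-1$, or, if $y$ is newly broken, with $y$ and the old cracks touching it. Add adjacent newly broken fibers one at a time, each with the old cracks that it touches. On first reaching size $s^*$, the set is a nucleus. By induction on time, every fiber in a crack of size at least $s^*$ at time $t$ is within distance $2s^*t$ of a nucleus.

Now fix $S$ and the order of its failures, allowing ties. For a nucleus, these data determine the value of $x_j$ at which each $j\in S$ breaks. Choose one *leader* in each group of simultaneous failures, and sum over the failure times of the groups. Given the $a_j$, the probability of this history is at most

$$
\prod_{j\in S}a_j\phi_j,\qquad
\phi_j=\begin{cases}tP(x_j)&\text{for leaders,}\\ P(x_j)&\text{otherwise.}\end{cases}
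$$

By (2), $x_j\le4\xi$. There are three cases.

* A non-leader has $\phi_j\le e^{-1/2T+17u}\le e^{-u}$.
* A leader that joins two cracks of size at least $\xi$ has $\phi_j\le e^{16u}$. There are at most $|S|/\xi=O(\xi)$ such mergers.
* Any other leader, if it is $k$-th in the order of failure, has $x_j\le\sqrt{\min(k,s^*)/8}+3\sqrt{\xi/8}$. Hence $\phi_j\le\exp[-(u-gk/8)_++o(u)]$.

Since $\sum_k(u-gk/8)_+=(1+o(1))4u^2/g$, we obtain $\prod_j\phi_j\le e^{-(1-o(1))4u^2/g}$.

To average over the disorder, use $\min(1,Y)\le Y^\gamma$ with $\gamma=(1-\delta)/\chi$. By (1), $\langle a^\gamma\rangle\le1/\delta$. The number of sets through a given site, together with their orders, is at most $(Cs^*)^{6s^*}=e^{o(u^2/g)}$. So a given site lies in a nucleus with probability at most $\exp[-(1-\delta-o(1))4u^2/\chi g]$.

At most $\min(N,C(s^*t)^2)\le e^{(1+o(1))\Lambda}$ sites lie within distance $2s^*t$ of $i$, which gives the second term of the bound. If $i$ lies in a crack smaller than $s^*$, it is within distance $s^*$ of $A_t$. This has probability $o(1)$. ∎

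### 3.3. Growth of an isolated crack

Let $\ell=\Lambda^\nu$, where the large constant $\nu$ is fixed in Lemma 4. A *box* $\Omega$ is a diamond of radius $\ell^2$. In the *confined process*, fibers outside $\Omega$ cannot break.

Put $w_i=E_i/a_i$ and $\omega=\ell^\mu$. For a large enough constant $\mu\ge6$, union bounds show that w.h.p., throughout $\Omega$:

(i) $\sum_i a_i\le\omega$ and $1/\omega\le w_i\le E_i\le\lambda^2$;

(ii) every self-avoiding path of $n\ge\lambda^2$ fibers has $\sum w_i\ge cn$.

The dose received at load $f$ during $t$ steps is at most $4a_ie^{-u}<E_i$. So a confined process started from one crack creates no second crack in that time. Call a step *quiet* if the crack has $P(x)\le\omega^{-2}$.

**Lemma 2.** *W.h.p. the following holds during the first $t$ steps of the confined process, started from any one crack containing the center. If quiet steps take the crack from $K$ to $J$, with $|J|<\ell$, then $x(J)\ge\lambda^{-C_0}x(K)$. Here $C_0$ is a constant.*

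*Proof.* **Reduction to passage times.** Let $W(y,y')$ be the minimum of $\sum w_i$ over paths from $y$ to $y'$, omitting the first site. Let $\tau$ be the advance of the clock between $K$ and $J$. By (i), $\tau\le C\lambda^2\sqrt{|J|}\le\ell$.

In a quiet step a perimeter fiber receives the dose $a_iP(x)(1+O(1/\omega))$. It therefore breaks a clock time $w_i+O(\lambda^2/\omega)$ after joining the perimeter. The only exceptions are fibers of $\partial K$, which may break sooner.

Following ancestries gives $W(K,y)\le\tau+\lambda^2+1$ for $y\in J$. Following optimal paths gives $W(K,y)\ge\tau-1$ for $y\notin J$. Hence

$$
h(J)\le n(3\lambda^2),\qquad n(r):=\#\{y\notin K:|W(K,y)-\tau|\le r\}. \tag{6}
$$

**Approximation by a norm.** This step is a crude form of the estimates of Kesten and Alexander [15]. We use Talagrand's inequality [16]: a convex or concave function of independent $[0,1]$-valued variables, 1-Lipschitz in the Euclidean norm, deviates from its median by $\theta$ or more with probability at most $4e^{-\theta^2/4}$.

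Consider sites within distance $\ell^{3/2}$ of the center. By (i) and (ii), $W(y,y+v)$ is unchanged if we truncate the weights at $\lambda^2$ and allow only paths of at most $C\lambda^2|v|$ sites. The modified quantity is concave and $C\lambda\sqrt{|v|}$-Lipschitz in the weights. Let $m(v)=m(-v)$ be its median. Taking $\theta=\lambda$, w.h.p. all such pairs of sites obey

$$
|W(y,y+v)-m(v)|\le C\lambda^4\sqrt{|v|}.
$$

For $\lambda^{61}\le r\le\ell$, put $b=r^{2/3}$ and $\sigma=r^{3/4}$. Let $\Gamma$ be the set of lattice vectors with $|v|\le Cb$ and $m(v)\le b+\lambda^5\sqrt b$. Let $\|\cdot\|$ be the norm with unit ball $\operatorname{conv}(\Gamma)/b$. It satisfies $c|v|\le\|v\|\le2\lambda^2|v|$.

An optimal path of weight $W$ splits into at most $W/b+1$ pieces of weight at most $b+\lambda^2$. Each piece has its displacement in $\Gamma$, so $\|v\|\le W+b$.

Conversely, write $v=\alpha_1v_1+\alpha_2v_2$ with $v_j\in\Gamma$, $\alpha_j\ge0$ and $\alpha_1+\alpha_2=\|v\|/b$. Take $\lfloor\alpha_j\rfloor$ steps along each $v_j$, and cover the remainder directly. This gives $W\le\|v\|(1+2\lambda^5b^{-1/2})+C\lambda^2b$. Thus

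$$
\big|W(y,y+v)-\|v\|\big|\le\sigma\quad\text{whenever either term is at most }4r. \tag{7}
$$

**Iteration over scales.** Suppose also that $r\le\tau/2$. Let $K'=\{y:W(K,y)\le\tau-r\}$. For $y\notin K'$,

$$
0\le\tau-r+W(K',y)-W(K,y)\le\lambda^2 .
$$

Let $V(\rho)$ be the area of the set of points of the plane within norm distance $\rho$ of $K'$. Replacing sites by unit squares and using (7), we get

$$
n(\sigma)\le V(r+3\sigma)-V(r-3\sigma),\qquad n(r)\ge V(2r/3)-V(r/3).
$$

The function $V$ is concave in $\rho^2$, a fact going back to Kneser [17]. Indeed, the Voronoi cells of $K'$, with ties broken in a fixed order, are star-shaped about their sites. In polar coordinates, each ray of a cell contributes a multiple of $\min(\rho^2,\rho_{\max}^2)$ to $V$. Comparing slopes gives

$$
\frac{n(\sigma)}{\sigma}\le36\,\frac{n(r)}{r}.
$$

Start at $r=\tau/2$, and iterate $r\mapsto r^{3/4}$ until $r<\lambda^{61}$. This takes $O(\ln\lambda)$ rounds and so costs a factor $\lambda^C$. By (ii) and (2), $n(\tau/2)\le C\tau(h(K)+\tau)$. With (6), we obtain

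$$
h(J)\le\lambda^C(h(K)+\tau).
$$

If $\tau<2\lambda^{61}$, the same bound follows directly from (ii), (2) and (6). To finish, divide by $|J|$ and use $\tau\le C\lambda^2\sqrt{|J|}$ and $|J|\ge|K|\ge x(K)^2$. ∎

**Lemma 3.** *For each box there is an event, determined by the variables in that box, on which a crack of size at least $\ell$ meets the box at time $t$ in the full bundle. For a constant $C_1$, its probability is at least*

$$
\exp[-(4u+\lambda^{C_1})(\xi+3)^2]. \tag{8}
$$

*In the sharp regime, the event can be chosen with probability at least $\exp[-(1+o(1))4u^2/\chi g]$.*

*Proof.* We prescribe the early growth in the confined process and then let the crack evolve freely.

**Prescribed growth.** Consider shapes consisting of a diamond of radius $r$ and an arc of $k$ consecutive sites of the next layer. The outward neighbors of the arc form an arc of at most $k+5$ sites. So the family is closed under adding the whole perimeter, and $h\le4r+9$. With (2), a shape of $n$ sites satisfies

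$$
\sqrt{n/8}-2\le x\le\sqrt{n/8}. \tag{9}
$$

Let $n_1=\lambda^{2C_0+1}(\xi+3)^2$. Starting from the empty set, we prescribe the following moves until the size first reaches $n_1$. The final size is at most $2n_1$. The probabilities are conditional on any values of the $a_i$ with $\sum a_i\le\omega$, and we write $P=P(x)$.

* If $P\le\omega^{-2}$, the next failure must be that of the next site of the arc alone, within $t/\ell$ steps. This has probability at least $\sum_{1\le j\le t/\ell}P(1-\omega P)^j\ge\omega^{-2}\min(1,tP)$.
* Otherwise, exactly the whole perimeter must fail in the next step. This has probability at least $\omega^{-2h}/2$.

These moves take at most $t/2$ steps. We have $\min(1,tP)\ge e^{-(u-gx^2)_+}$, and comparison with an integral gives

$$
\sum_{n\ge0}\Big(u-g\big(\sqrt{n/8}-2\big)_+^2\Big)_+\le33u+\tfrac{64}{3}u\xi+4u\xi^2\le4u(\xi+3)^2.
$$

The prescribed history therefore has probability at least $\omega^{-6n_1}e^{-4u(\xi+3)^2}$.

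**Free growth.** Given this history and the $a_i$, the remaining budgets are again independent exponentials. The bound just obtained is uniform in the $a_i$. So, at the cost of a factor $1/2$, we may assume (i), (ii) and Lemma 2 for these budgets, with fresh variables assigned to the broken fibers.

Let $x_1=\sqrt{n_1/8}-2$. If $P(x_1)=1$, the crack adds its whole perimeter at every step, and $x\ge x_1$ by (9).

Otherwise $1+x_1<1/f$. A step that is not quiet has $f^2(1+x)^2\ge1-4T\ln\omega\ge1/4$, and hence $x\ge x_1/3$. One step at most triples the perimeter. Every run of quiet steps thus starts with $x\ge x_1/9$, and Lemma 2 gives $x\ge\lambda^{-C_0}x_1/9\ge2\xi$ until the size reaches $\ell$.

In both cases, $t/2$ steps at this load advance the clock by at least $\frac12\min(t,e^{3u})\gg\ell$. By (i), the crack reaches size $\ell$ at some time $t'\le t$. The probability of all this is at least (8).

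**Removing the confinement.** On this event, $A_{t'}\cap\Omega$ lies within distance $\ell$ of the center. The full and confined processes agree inside distance $\ell^2/2$ until a fiber at that distance breaks. If this happens by time $t'$, the ancestry of that fiber ends more than $\ell$ away from it. In either case, a crack of size at least $\ell$ meets $\Omega$.

**The sharp bound.** For $D\le T$ it follows from (8). For $D>T$ we place weak fibers along the prescribed sequence. For $n\le s^*$, require the $n$-th fiber to have $\ln a\in[\beta_n,\beta_n+1]$, where $\beta_n=u-gn/8$. Since $\Pr(\ln a\ge\beta)=(1-2T\beta)^{1/2D}$ and $uT\to0$, this has probability

$$
\exp\Big[-(1+o(1))\frac TD\sum_n\beta_n-O(s^*)\Big]=\exp\Big[-(1+o(1))\frac{4u^2}{\chi g}\Big].
$$

Impose $\sum a_i\le\omega$ on the other fibers only. By (9), a crack of $n<s^*$ sites has $tP(x)=e^{-\beta_{n+1}+o(u)}$. The desired next fiber then fails with probability at least $e^{-o(u)}/t$ per step. The failure probabilities of all intact fibers in the box sum to at most $e^{o(u)}/t$.

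Each of the first $s^*$ moves therefore has probability $e^{-o(u)}$. The remaining moves together have probability $e^{-o(u\xi^2)}$, by the earlier estimates. The rest of the proof is unchanged. ∎

### 3.4. Growth and coalescence of large cracks

We now show that a large crack cannot be arrested by the damage it meets. Put $n_0=\Lambda^3$. Call a site *good* if the diamond of radius $\ell$ around it has these properties:

(a) every self-avoiding path of $n\ge n_0$ fibers contains at least $n/2$ slow ones;

(b) every horizontal or vertical segment of $n\ge n_0$ fibers has $\sum E_i\le2n$;

(c) it contains at most $n_0$ fibers of $A_{2t}$.

Other sites are *bad*. Union and Chernoff bounds show that a site is bad with probability at most $e^{-c\Lambda^3}$. Where (b) holds, a crack containing $y$ fills the diamond of radius $\rho\ge n_0$ around $y$ within a clock time $5\rho$. This follows by reaching each site along two straight segments.

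**Lemma 4.** *If $\nu$ is large enough, then up to time $2t$ every crack $J$ with $|J|\ge\ell$ has at most $|J|/(2\Lambda^2)$ good perimeter sites.*

*Proof.* Let $c_0=1/(80M^2)$, $r_0=n_0/c_0$ and $r_1=\ell^{1/3}$. Fix a scale $r\in[r_0,r_1]$. Let $J_y$ be the crack of $y$ at its breaking time $t_y$. Call $y$ *thick* if $J_y$ contains either a fiber of $A_{2t}$ within distance $r$ of $y$, or a diamond of radius $c_0r$ centered within that distance.

**Broken neighbors of good sites are thick.** Suppose that $y$ is not thick. Its ancestry $y=y_0,y_1,\dots,y_r$ then has at least $r$ steps. Follow the crack of $y_r$ from time $t_{y_r}$ to $t_y$. At least $r/2$ of $y_0,\dots,y_{r-1}$ are slow.

A slow fiber $y_k$ receives a dose below $1/2M$ before its parent breaks. Suppose that it touches no other crack while it waits to break. Then the clock advances by at least $1/4M^2$ during its wait, because a step with $P\le1/2M$ gives it a dose of at most $2MP$. If this applied to $r/4$ fibers, the clock would advance by $5c_0r$, and $y$ would be thick.

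So at least $r/4$ of the fibers touch another crack while waiting. Choose one such crack for each. These cracks are pairwise disjoint, since each has been absorbed before the next wait begins. Each contains a site within distance $r$ of $y$.

By (c), at most $n_0$ of these sites are thick because of $A_{2t}$. By comparing areas, at most $C$ are thick because of a diamond. Hence two of them, $y'$ and $y''$, are not thick, and $J_{y'},J_{y''}$ are disjoint subsets of $J_y$.

Repeating this $r$ times gives $2^r$ distinct sites within distance $r^2$ of $y$, which is impossible. The repetition stays inside the region where (a)–(c) hold, since $r^2+3r+1<\ell$.

**Counting the perimeter.** This is the usual volume estimate for porous sets. Let $Y$ be the set of good perimeter sites farther than $r_1+1$ from $A_{2t}$. Let $V(\rho)$ now count the sites within distance $\rho$ of $Y$.

Choose a maximal subset of $Y$ with mutual distances greater than $6r$. By thickness, $J$ contains a diamond of radius $c_0r$ near each chosen site. The concentric diamonds of half that radius are disjoint and have total size at least $cV(3r)$. Their sites are at distances in $(c_0r/2,3r]$ from $Y$. Therefore

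$$
V(c_0r/2)\le(1-c)V(3r),\qquad V(3r)\le C|J|.
$$

Iterating from $r_1$ down to $r_0$ gives $|Y|\le C(r_0/r_1)^\alpha|J|$, where $\alpha>0$ depends only on $M$.

The remaining good perimeter sites lie near $A_{2t}$. Take a maximal $\ell/2$-separated subset of them. It has at most $C|J|/\ell$ members, since $J$ is connected and $|J|\ge\ell$. Applying (c) at each member bounds the number of remaining sites by $Cn_0r_1^2|J|/\ell$. For large $\nu$, both counts are below $|J|/(4\Lambda^2)$. ∎

**Lemma 5.** *Fix a site $i$ and a distance $R$ with $n_0\le R\le\min(e^{\Lambda/2},t/5)$. Outside an event of probability $e^{-c\Lambda^3}$, if a crack of size at least $\ell$ comes within distance $R$ of $i$ at time $t$, then $i\in B_{2t}$.*

*Proof.* With the stated probability, all sites within distance $e^\Lambda$ of $i$ are good. We claim that, in addition, no connected set $J$ coming within distance $R$ of $i$ has more than $|J|/\ell$ bad perimeter sites. Only $|J|\ge\ell^3$ needs to be considered.

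Tile the torus with blocks whose sides lie between $\ell^3$ and $2\ell^3$. The set $J\cup\partial J$ meets a connected family of $n\le C|J|/\ell^3$ blocks. If the claim fails, these blocks contain $\lceil cn\rceil$ bad sites at mutual distances greater than $2\ell$. Such sites are bad independently. The probability of failure is thus at most

$$
Ce^{\Lambda}\sum_{n\ge1}C^n\big(C\ell^6e^{-c\Lambda^3}\big)^{\lceil cn\rceil}\le e^{-c'\Lambda^3}.
$$

By Lemma 4, the crack has $x\ge\Lambda^2$ throughout $[t,2t]$. Its clock advances by at least $\min(t,e^{-u+g\Lambda^4})\ge5R$, since $g\Lambda\ge1$. Property (b) extends to long segments by subdivision, so the crack reaches $i$. ∎

### 3.5. The lifetime and the boundary between the two regimes

Take $C_*=2C_1+3$. For the values of $R$ used below, there are at least $R^2/\ell^5$ disjoint boxes within distance $R$ of any site. The events of Lemma 3 in these boxes are independent.

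*Proof of Theorem 2.* Take $u=\lambda^2$ and $R=e^{\Lambda/5}$. Since $\xi^2=\lambda^2\Lambda/z$, the probability (8) is $e^{-o(\Lambda)}$. The probability that no box succeeds is at most $\exp(-e^{c\Lambda})$. Lemma 5 then gives

$$
\Pr(i\notin B_{2t})\le e^{-\Lambda^2}, \tag{10}
$$

whereas $p(2t)\to0$.

Up to time $2t$, every crack contains a fiber of $A_{2t}$, and each site borders at most four cracks. Lemma 4 therefore bounds the total perimeter by

$$
N/\Lambda^2+4\,\#\{\text{bad sites}\}+4\ell\,|A_{2t}|.
$$

At later times it is at most $4(N-|B_{2t}|)$. Both bounds have mean $o(N)$. ∎

*Proof of Theorem 3.* Fix $\delta\in(0,1/2)$ and let $u_\pm=\frac12(1\pm\delta)\sqrt{\chi z}$. Both values lie in the sharp regime, and $4u_\pm^2/\chi g=(1\pm\delta)^2\Lambda$.

For $u_+$, Lemma 1 gives $\Pr(i\in B_t)\to0$, because $(1-\delta)(1+\delta)^2>1$.

For $u_-$, take $R=e^{(1-\delta)\Lambda/2}$. This is allowed in Lemma 5, since $\ln t\ge(1-o(1))\Lambda/2$. By Lemma 3, the expected number of successful boxes is at least

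$$
\exp\big\{[(1-\delta)-(1-\delta)^2-o(1)]\Lambda\big\}\ge e^{c\Lambda}.
$$

So (10) holds again. Markov's inequality and $\delta\to0$ give (3). If $\ln N\le\Lambda^2/2$, summing (10) over all fibers shows that w.h.p. none survives at time $2t$. ∎

By Theorems 1 and 2, the stress at which $H$ drops satisfies

$$
c\sqrt{T/\Lambda}\ \le\ f_c\ \le\ (\ln\Lambda)^C\sqrt{T/\Lambda}. \tag{11}
$$

The two size regimes are as follows.

| | $\ln N\le1/T$ | $\ln N\ge1/T$ |
|---|---|---|
| $f_c$, up to powers of $\ln\Lambda$ | $\sqrt{T/\ln N}$ | $T$ |
| Leading reduction of $\ln t(d)$ in (3) | $f\sqrt{\chi\ln N/8T}$ | $(f/T)\sqrt{\chi/8}$ |

The saturation comes from the finite speed of cracks. A fiber under the bare load lives for about $e^{1/2T}$ steps, so only nuclei within an area of about $e^{1/T}$ can reach it in time. Enlarging the bundle further does not change its fate.

## 4. Conclusions

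We have determined the localization boundary observed in [9] up to logarithmic factors, including its dependence on system size. The random regime survives in the infinite bundle, for stresses up to order $T$. This contrasts with the athermal results [7,8]. In the localized regime, the logarithm of the lifetime decreases in proportion to $\sqrt{\ln N}$ until it saturates. Disorder has no effect on this leading term for $D\le T$, and multiplies it by $\sqrt{D/T}$ for $D>T$.

The results are asymptotic, and the constants in (11) are not optimized. They do not give a numerical prediction at the parameters of [9], where the reported $f_c\approx0.3$ at $T=0.06$ corresponds to $z\approx8$. Theorem 1(a) confines the damage between two percolation configurations whose densities differ by $O(z)$, but it does not establish the critical exponents inside that window. The exact logarithmic factor in $f_c$ and the limit $T\to0$ at fixed $D$ also remain open.
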